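# A direct proof that the totality of Päppinghaus's functor is equivalent to $\Pi^1_1$-comprehension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilera, Freund and Weiermann proved that $\Pi^1_1$-comprehension is equivalent, over $\mathsf{ATR}_0^{\mathrm{set}}$, to the totality of Päppinghaus's functor $\mathbb J$. Their proof of the hard direction reduces it to a Bachmann–Howard principle, whose strength rests on an ordinal analysis of Kripke–Platek set theory. We give a direct proof, consisting of one search tree and one induction along the defining clauses of $\mathbb J$. The same tree gives a short proof that the Bachmann–Howard principle implies $\Pi^1_1$-comprehension.

## 1. Introduction

Päppinghaus [14] defined an ordinal $\mathbb J(D,\gamma)$ by recursion on the dilator $D$. We give a new proof of the following result, with the original base theory and the original definition of $\mathbb J$.

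**Theorem 1** (Aguilera, Freund and Weiermann [1, Theorem 1.2]). *The following are equivalent over $\mathsf{ATR}_0^{\mathrm{set}}$:*

1. *$\Pi^1_1$-comprehension;*
2. *for every dilator $D$ and every ordinal $\gamma$ there is an ordinal $\delta$ with $\mathbb J(D,\gamma)\simeq\delta$.*

**Previous work.** Girard [10] sketched a corresponding result for his functor $\Lambda$, using functorial cut elimination. To my knowledge, the only previous proof of Theorem 1 is the one in [1]. It obtains (2)⇒(1) in three stages.

- It derives recursive equations for the collapsing fixed points $\psi D$.
- It bounds $\psi D$ by values of $\mathbb J$. This uses monotonicity and composition laws for $\mathbb J$, and two auxiliary functors $\mathbb J'$ and $\mathbb J^+$.
- It applies Freund's theorem [5, 6], in the form given by Freund and Rathjen [8], that well-founded collapsing fixed points yield $\Pi^1_1$-comprehension. That theorem is proved by proof search over a functorial constructible hierarchy, followed by an ordinal analysis of Kripke–Platek set theory.

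For a recent functorial treatment of this ordinal analysis, see Jeon [13].

**What is new.** Sections 3 and 4 replace all three stages, including the theorem cited in the third. They use no collapsing functions, infinitary proofs or admissible sets, and no property of $\mathbb J$ beyond its definition.

Given a relation $\prec$ on $\omega$, we try to label each number either with a rank or with a pointer to an ill-founded predecessor. The finite attempts form a predilator $A$. If $A$ is not a dilator, an infinite branch gives the well-founded part of $\prec$. If $A$ is a dilator, we show that $\mathbb J$ has no value on it. The reason lies in the clause
$$\mathbb J(F,\gamma)=\alpha+\mathbb J(\{F\}^\alpha,\gamma),\qquad \alpha=\mathbb J(\{F\}^0,\gamma).$$
The dilator $\{F\}^0$ contains all branches that give the next number a pointer. If these all fail, then $\alpha$ yields a bound on the rank of that number, and $\{F\}^\alpha$ contains the branch that assigns the correct rank. So the search can always continue.

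Section 5 proves the easier implication (1)⇒(2), following the admissible-set idea of [1]. Section 6, which is not needed for Theorem 1, reproves the hard direction of Freund's theorem over $\mathsf{ATR}_0^{\mathrm{set}}$.

**Sources of ideas.** Turning a tree of attempts into a predilator by the Kleene–Brouwer order is standard in $\Pi^1_2$-logic. Buchholz [3] applied it to inductive definitions. The dichotomy "infinite branch or dilator" also underlies [5], where the strategy is credited to Rathjen. Bounding a rank and then substituting it is a semantic counterpart of the boundedness step in impredicative cut elimination.

## 2. Definitions

We work in $\mathsf{ATR}_0^{\mathrm{set}}$ [15], formulated as in [1]. This is primitive recursive set theory with infinity, axiom beta and the axiom of countability. "Primitive recursive" refers to the set functions of Jensen and Karp [12], with $\omega$ as a parameter. Primitive recursive predicates are closed under bounded quantification, and they admit separation and induction along ordinals. By axiom beta, every well order $X$ has an order type $\operatorname{otp}X$.

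### Dilators

A *predilator* is a functor $D$ on linear orders and embeddings, with natural finite supports $\operatorname{supp}(t)\subseteq X$ for $t\in D(X)$, such that:

- if $\operatorname{supp}(t)\subseteq\operatorname{rng}f$, then $t\in\operatorname{rng}D(f)$;
- if $f\le g$ pointwise, then $D(f)\le D(g)$ pointwise.

It is coded by a set, namely its restriction to the finite orders $n<\omega$. It is a *dilator* if it preserves well-foundedness.

Each element of $D(X)$ is uniquely a term $(\sigma;x_0,\dots,x_{n-1})$. Its *arguments* $x_0<\dots<x_{n-1}$ list its support, and its *trace element* $\sigma\in D(n)$ has full support. A predilator $D\ne0$ is *connected* if there are no trace elements $\sigma,\sigma'$ such that, in every $D(X)$, all terms $(\sigma;\vec x)$ lie below all terms $(\sigma';\vec y)$.

The definition of $\mathbb J$ presupposes two facts due to Girard [9]. For the second over a weak base theory, see [7, Section 2].

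**(G1)** Every predilator is, uniquely up to isomorphism, an ordered sum $F=\sum_{\nu\in L}F_\nu$ of connected predilators, its *components*. If $F$ is a dilator, then $L$ is a well order.

**(G2)** If $E\ne1$ is connected, there is a unique assignment of an argument position $i(\sigma)$ to each trace element $\sigma$ such that
$$x_{i(\sigma)}<y_{i(\sigma')}\ \Longrightarrow\ (\sigma;\vec x)<(\sigma';\vec y).$$
We call $x_{i(\sigma)}$ the *leading argument* of $(\sigma;\vec x)$.

There are four types of predilators $F$.

- *Type $0$:* $F=0$.
- *Type $1$:* $F=F'+1$.
- *Type $\omega$:* $L$ is nonempty and has no last element. We write $F_{<\nu}$ for the sum of the components before $\nu$.
- *Type $\Omega$:* $F=P+E$ with $E\ne1$ connected.

In the last case one puts $\{F\}^\alpha=P+\{E\}^\alpha$ for each ordinal $\alpha$. Here $\{E\}^\alpha(X)$ consists of the terms of $E(\alpha+X)$ whose leading argument lies in $\alpha$ and is their largest argument in $\alpha$. The support of such a term is its set of arguments in $X$. All these constructions are primitive recursive and respect isomorphisms.

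### The functor $\mathbb J$

We use Definition 4.1 of [1]. It introduces a primitive recursive relation $\mathbb J(F,\gamma)\simeq^\eta_\xi\delta$, which we abbreviate to $F\Downarrow\delta$ when the ordinals $\gamma,\eta,\xi$ are fixed. For a dilator $F$, it holds exactly when $\delta<\eta$, $\operatorname{otp}F(\omega^{1+\eta})<\xi$, and one of the following applies.

- **(J0)** $F=0$ and $\delta=\gamma$.
- **(J1)** $F=F'+1$ and $\delta=\delta'+1$, where $F'\Downarrow\delta'$.
- **(Jω)** $F$ has type $\omega$ and $\delta=\sup_{\nu\in L}f(\nu)$ for a function $f$ with $F_{<\nu}\Downarrow f(\nu)$ for all $\nu\in L$.
- **(JΩ)** $F$ has type $\Omega$ and $\delta=\alpha+\beta$, where $\{F\}^0\Downarrow\alpha$ and $\{F\}^\alpha\Downarrow\beta$.

One writes $\mathbb J(F,\gamma)\simeq\delta$ if this holds for some $\eta$ and $\xi$.

The *$\eta$-predecessors* of $F$ are $F'$ in type $1$, the $F_{<\nu}$ in type $\omega$, and the $\{F\}^\alpha$ with $\alpha<\eta$ in type $\Omega$. The next lemma is the usual reason why the definition is a recursion (cf. [9, 1]). We include the proof.

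**Lemma 2.** *Let $D$ be a dilator, and let $\mathcal P$ be the closure of $\{D\}$ under $\eta$-predecessors. Then $\mathcal P$ is a set of dilators. The function $r(F)=\operatorname{otp}F(\omega^{1+\eta})$ on $\mathcal P$ exists as a set, and $r(G)<r(F)$ whenever $G$ is an $\eta$-predecessor of $F\in\mathcal P$.*

*Proof.* The set $\mathcal P$ is obtained by recursion along $\omega$. If $G$ is an $\eta$-predecessor of $F$, then $G(X)$ embeds canonically into $F(\eta+X)$. Composing along a finite chain of predecessors embeds $F(X)$ into some $D(\eta\cdot n+X)$, for each $F\in\mathcal P$. So $\mathcal P$ consists of dilators.

Put $\kappa=\omega^{1+\eta}$. Axiom beta, applied to the disjoint union of the orders $F(\kappa)$, gives $r$. In types $1$ and $\omega$, the order $G(\kappa)$ is a proper initial segment of $F(\kappa)$. Now let $F=P+E$ have type $\Omega$ and let $\alpha<\eta$. Then $\alpha+\kappa=\kappa$, so $\{E\}^\alpha(\kappa)$ is a set of terms of $E(\kappa)$ with leading argument below $\alpha$. By (G2), it lies below any term whose arguments are all at least $\alpha$. Hence $r(\{F\}^\alpha)<r(F)$. ∎

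## 3. The search tree

Fix a binary relation $\prec$ on $\omega$. Its *well-founded part* is the class of all $n$ at which no infinite $\prec$-descending sequence starts.

Consider a finite or infinite sequence $s$ in a linear order that has $\omega+1$ as an initial segment. We think of an entry $s(n)\le\omega$ as a pointer and of an entry $s(n)>\omega$ as a rank. Call $s$ *consistent* if the following hold for all $m,n\in\operatorname{dom}s$.

- **(C1)** If $s(n)\le\omega$, then $s(n)\prec n$. If $s(n)=m$, then $s(m)\le\omega$.
- **(C2)** If $s(n)>\omega$ and $m\prec n$, then $\omega<s(m)<s(n)$.

Consistency passes to initial segments. It is preserved and reflected by order embeddings that fix $\omega+1$ pointwise.

We write $*$ for concatenation and for appending one entry. For a finite sequence $s$ of ordinals, put
$$\|s\|=\max(\{\omega\}\cup\operatorname{rng}s)+1 .$$
This is always a successor ordinal. For a linear order $X$, let
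$$A_s(X)=\{\,t\in(\|s\|+X)^{<\omega} : t\text{ is nonempty and } s*t^-\text{ is consistent}\,\},$$
where $t^-$ is $t$ without its last entry.

Give $A_s(X)$ the Kleene–Brouwer order: $t<t'$ if $t$ properly extends $t'$, or if $t$ has the smaller entry at the first position where they differ. An embedding $X\to Y$ acts entrywise and fixes $\|s\|$. The support of $t$ is its set of entries in $X$. Both conditions for a predilator are immediate. We write $A=A_{\langle\rangle}$.

**Lemma 3.** *If $A$ is not a dilator, then the well-founded part of $\prec$ is a set.*

*Proof.* Let $X$ be a well order such that $A(X)$ is ill-founded. By countability, $A(X)$ has an infinite descending sequence. Since $\omega+1+X$ is a well order, the first entries of its members are eventually constant. The second entries are then eventually defined and constant, and so on. The limit is an infinite consistent sequence $c$ in $\omega+1+X$.

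Let $W=\{n:c(n)>\omega\}$. If $n\notin W$, then $n,c(n),c(c(n)),\dots$ is $\prec$-descending by (C1). If $n\in W$, then by (C2) the map $c$ would send a $\prec$-descending sequence starting at $n$ to a descending sequence in $X$. So $W$ is the well-founded part. ∎

**Lemma 4.** *If $s$ is consistent, then $A_s$ has type $\Omega$, and for every ordinal $\alpha$,*
$$\{A_s\}^\alpha\ \cong\sum_{\iota<\|s\|+\alpha}(A_{s*\iota}+1).$$

*Proof.* Put $\mu=\|s\|$, and sort the sequences in $A_s(X)$ by their first entry. For $\iota<\mu$ we have $\|s*\iota\|=\mu$. The sequences beginning with $\iota$ are therefore the $\langle\iota\rangle*u$ with $u\in A_{s*\iota}(X)$, followed by $\langle\iota\rangle$ itself. Hence
$$A_s\cong\sum_{\iota<\mu}(A_{s*\iota}+1)+E,$$
where $E(X)$ consists of the $t\in A_s(X)$ with $t(0)\in X$.

We have $E\neq0,1$, because $E(\emptyset)$ is empty and $\langle x\rangle\in E(X)$ for all $x\in X$. Moreover, $t(0)<t'(0)$ implies $t<t'$. So terms with any two given trace elements can be put in either order, by placing all arguments of one below all arguments of the other. Thus $E$ is connected. The same implication shows that the leading argument of $t$ is $t(0)$.

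Consequently, $\{E\}^\alpha(X)$ consists of those $t\in A_s(\alpha+X)$, viewed as sequences in $\mu+\alpha+X$, such that

- the first entry $\iota$ satisfies $\mu\le\iota<\mu+\alpha$, and
- every other entry is at most $\iota$ or lies in $X$.

The second condition says that the other entries lie in the suborder $(\iota+1)+X=\|s*\iota\|+X$. So for each such $\iota$, the sequences beginning with $\iota$ again form a copy of $A_{s*\iota}(X)+1$. All these identifications are natural in $X$. ∎

## 4. Totality implies comprehension

### Sound sequences

Given an ordinal $\theta>\omega$, we compute the ranks of $\prec$ below $\theta$, counting from $\omega+1$. For $\omega<\tau<\theta$, define increasing sets by the primitive recursion
$$W_\tau=\{n:\text{every }m\prec n\text{ lies in some }W_{\tau'}\text{ with }\omega<\tau'<\tau\}.$$
Let $\rho(n)$ be the least $\tau$ with $n\in W_\tau$, or $\theta$ if there is none. Then $\rho(n)>\omega$, and for $\omega<\tau<\theta$,
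$$\rho(n)\le\tau\iff\rho(m)<\tau\text{ for all }m\prec n.\tag{R}$$
In particular, $m\prec n$ and $\rho(n)<\theta$ imply $\rho(m)<\rho(n)$.

A finite sequence $s$ of ordinals is *sound at $\tau$* if $\|s\|\le\tau<\theta$ and every $n\in\operatorname{dom}s$ satisfies
$$s(n)=\rho(n)\qquad\text{or}\qquad\big(s(n)\prec n\ \text{ and }\ \rho(s(n))\ge\tau\big).$$
That is, all ranks in $s$ are correct, and no pointer is refuted before stage $\tau$. Soundness at $\tau$ implies soundness at every $\tau'$ with $\|s\|\le\tau'\le\tau$.

**Lemma 5.** *Let $s$ have length $\ell$ and be sound at $\tau$.*

*(a) The sequence $s$ is consistent.*

*(b) Either $s*k$ is sound at $\tau$ for some $k<\omega$, or $\rho(\ell)\le\tau$.*

*Proof.* (a) If $s(n)\le\omega$, then $n$ satisfies the second alternative in the definition of soundness, so $s(n)\prec n$. If also $s(n)=m\in\operatorname{dom}s$, then $\rho(m)\ge\tau>s(m)$. So $m$ satisfies the second alternative too, and $s(m)<\omega$. This proves (C1).

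If $s(n)>\omega$, then $s(n)=\rho(n)<\tau$. Let $m\prec n$ lie in $\operatorname{dom}s$. By (R), we have $\rho(m)<\rho(n)$, and $\rho(k)<\tau$ for all $k\prec m$. So $m$ satisfies the first alternative, and $\omega<s(m)=\rho(m)<s(n)$. This proves (C2).

(b) If some $k\prec\ell$ has $\rho(k)\ge\tau$, then $s*k$ is sound at $\tau$. Otherwise $\rho(\ell)\le\tau$ by (R). ∎

### The main argument

Call $G$ a *segment* of $F$ if $F\cong P+G+Q$ for some predilators $P$ and $Q$. Equivalently, $G$ is isomorphic to the sum $F_I$ of an interval $I$ of components of $F$.

Suppose $F$ is a dilator and $\xi$ bounds the order types of all $F(n)$. Then being a segment of $F$ can be tested primitive recursively in $\xi$. Indeed, the intervals $I$ are determined by their endpoints, so they form a set. For each $I$ and $n$, the only possible isomorphism $G(n)\to F_I(n)$ is found by matching least unmatched elements in a recursion of length $\xi$. One then checks that these maps are isomorphisms and are natural.

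**Proposition 6.** *If $A$ is a dilator, then there are no $\gamma,\delta_0$ with $\mathbb J(A,\gamma)\simeq\delta_0$.*

*Proof.* Suppose $\mathbb J(A,\gamma)\simeq^\eta_\xi\delta_0$, and use $\Downarrow$ with these $\gamma,\eta,\xi$. Take $\mathcal P$ and $r$ from Lemma 2 for $D=A$. Define $\rho$ and soundness with $\theta=\omega+1+\eta$.

Call $F\in\mathcal P$ *bad* if there are $\delta<\eta$ and $s\in\theta^{<\omega}$ such that
$$F\Downarrow\delta,\qquad A_s\text{ is a segment of }F,\qquad s\text{ is sound at }\|s\|+\delta .$$
By the preceding remark, the bad dilators form a set. It contains $A$, with witnesses $\delta_0$ and $\langle\rangle$. Choose a bad $F$ with $r(F)$ minimal, together with witnesses $\delta$ and $s$. Write $F\cong P+A_s+Q$, put $\mu=\|s\|$, and let $\ell$ be the length of $s$.

*Step 1: $Q=0$.* Suppose not. Then $F$ has an $\eta$-predecessor $G$ that still has $P+A_s$ as an initial summand. In type $1$ take $F'$. In type $\omega$ take $F_{<\nu}$, where $\nu$ indexes a component of $Q$. In type $\Omega$ take $\{F\}^0$, which is $F$ without its last component. In each case, the clause for $F\Downarrow\delta$ gives $G\Downarrow\delta'$ for some $\delta'\le\delta$. Since $s$ is sound at $\mu+\delta'$, the dilator $G$ is bad. This contradicts minimality.

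By Lemma 5(a), $s$ is consistent. So by Lemma 4, $F$ has type $\Omega$, and for every ordinal $\zeta$,
$$\{F\}^\zeta\cong P+\sum_{\iota<\mu+\zeta}(A_{s*\iota}+1).\tag{$\dagger$}$$
By (JΩ), we have $\delta=\alpha+\beta$ with $\{F\}^0\Downarrow\alpha$ and $\{F\}^\alpha\Downarrow\beta$. Both dilators are $\eta$-predecessors of $F$, since $\alpha<\eta$.

*Step 2: $\rho(\ell)<\mu+\alpha$.* As $\mu$ is a successor, $(\dagger)$ shows that $\{F\}^0$ has type $1$, say $\{F\}^0=G+1$. It also shows that $A_{s*k}$ is a segment of $G$ for every $k<\omega$. By (J1), $\alpha=\alpha'+1$ with $G\Downarrow\alpha'$.

By minimality, $G$ is not bad. Since $\|s*k\|=\mu$, no $s*k$ with $k<\omega$ is sound at $\mu+\alpha'$. But $s$ is sound at $\mu+\alpha'$, because $\alpha'\le\delta$. Lemma 5(b) gives $\rho(\ell)\le\mu+\alpha'<\mu+\alpha$.

*Step 3: $\{F\}^\alpha$ is bad.* Let $s'=s*\rho(\ell)$. By Step 2 and $(\dagger)$, $A_{s'}$ is a segment of $\{F\}^\alpha$. Step 2 also gives $\|s'\|\le\mu+\alpha$, so
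$$\|s'\|+\beta\ \le\ \mu+\alpha+\beta\ =\ \mu+\delta .$$
The sequence $s$ is sound at $\mu+\delta$, and the new entry is the correct rank. Hence $s'$ is sound at $\|s'\|+\beta$. As $\{F\}^\alpha\Downarrow\beta$, the dilator $\{F\}^\alpha$ is bad. This contradicts minimality. ∎

**Proof of Theorem 1, (2)⇒(1).** Let $\varphi(i)$ be a $\Pi^1_1$-formula, possibly with parameters. By the Kleene normal form theorem [16, Section V.1], there is a sequence of trees $T_i\subseteq\omega^{<\omega}$, each containing $\langle\rangle$, such that $\varphi(i)$ holds exactly when $T_i$ has no infinite branch. Code pairs $(i,t)$ by numbers. Put $(i,t')\prec(i,t)$ when $t'\in T_i$ is an immediate extension of $t$.

Assume (2). By Proposition 6, the predilator $A$ for this relation is not a dilator. By Lemma 3, the well-founded part $W$ of $\prec$ is a set. Hence so is
$$\{i:\varphi(i)\}=\{i:(i,\langle\rangle)\in W\}.\qquad∎$$

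## 5. Comprehension implies totality

An *admissible set* is a transitive model of Kripke–Platek set theory that contains $\omega$. We use the following standard facts.

- Over $\mathsf{ATR}_0^{\mathrm{set}}$, $\Pi^1_1$-comprehension implies that every set belongs to an admissible set [11, Section 7], [4, Section 1.4].
- An admissible set is closed under each primitive recursive function, and each primitive recursive predicate is $\Delta$-definable over it [12].
- Admissible sets satisfy $\Sigma$-collection and $\Delta$-separation [2, Section I.4].

**Proof of Theorem 1, (1)⇒(2).** Given $D$ and $\gamma$, take an admissible set $\mathbb A$ containing both. Let $\eta$ be the set of ordinals in $\mathbb A$. Take $\mathcal P$ and $r$ from Lemma 2, and put $\xi=r(D)+1$. Then $r(F)<\xi$ for all $F\in\mathcal P$. Also $\mathcal P\subseteq\mathbb A$, because predecessors are formed primitive recursively.

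Each of the clauses (J0)–(JΩ) derives a pair $(F,\delta)$ from a set $S$ of pairs, its premises. Say that $(F,\delta)$ *occurs* in a set $C$ if $C$ contains a triple $(F,\delta,S)$. A *computation* is a set $C$ of triples $(F,\delta,S)$ such that, for each of them, one of the clauses derives $(F,\delta)$ from $S$ and every pair in $S$ occurs in $C$. Being a computation is primitive recursive in $\gamma$ and does not refer to $\eta$ or $\xi$. A union of computations is a computation.

If $F\in\mathcal P$ and $(F,\delta)$ occurs in a computation $C\in\mathbb A$, then $F\Downarrow\delta$. This follows by induction on $r(F)$: all values occurring in $C$ lie below $\eta$, so the premises concern $\eta$-predecessors of $F$.

It remains to show that for each $F\in\mathcal P$, some pair $(F,\delta)$ occurs in a computation in $\mathbb A$. The quantifiers in this statement are bounded by sets, so we may again use induction on $r(F)$.

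- *Type $0$.* Take $\{(F,\gamma,\emptyset)\}$.
- *Type $1$.* Add one triple to a computation for $F'$.
- *Type $\Omega$.* Take a computation in $\mathbb A$ for $\{F\}^0$, with value $\alpha$. Then $\alpha<\eta$, so there is also one for $\{F\}^\alpha$, with some value $\beta$. Add the triple for $(F,\alpha+\beta)$ to their union.
- *Type $\omega$.* The index order $L$ and the family $(F_{<\nu})_{\nu\in L}$ lie in $\mathbb A$. By the induction hypothesis, $\Sigma$-collection and $\Delta$-separation, $\mathbb A$ contains a set of computations that includes one for each $F_{<\nu}$. Let $C$ be its union. Let $f(\nu)$ be least such that $(F_{<\nu},f(\nu))$ occurs in $C$. Then $f\in\mathbb A$, since it is primitive recursive in $F$ and $C$. Add the triple for $(F,\sup_\nu f(\nu))$ to $C$.

Taking $F=D$ gives $\mathbb J(D,\gamma)\simeq^\eta_\xi\delta$ for some $\delta$. ∎

This completes the proof of Theorem 1.

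## 6. A by-product: the Bachmann–Howard principle

A *Bachmann–Howard collapse* [5] for a predilator $T$ is a function $\vartheta:T(X)\to X$ such that, for all $t,t'\in T(X)$:

- every element of $\operatorname{supp}(t)$ lies below $\vartheta(t)$;
- if $t<t'$ and every element of $\operatorname{supp}(t)$ lies below $\vartheta(t')$, then $\vartheta(t)<\vartheta(t')$.

Lemmas 3 and 5 also give the implication that was proved by ordinal analysis in [5].

**Theorem 7** (Freund [5]). *Over $\mathsf{ATR}_0^{\mathrm{set}}$, if every dilator has a Bachmann–Howard collapse into some well order, then $\Pi^1_1$-comprehension holds.*

*Proof.* As in Section 4, it suffices to show that $A$ is not a dilator, for any relation $\prec$. Suppose it is. Then so is $T=A+1$, whose top element we identify with the empty sequence. By the hypothesis and axiom beta, there is a collapse $\vartheta:T(\kappa)\to\kappa$ with $\kappa$ an ordinal.

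Put $\theta=\omega+1+\kappa$, so that $T(\kappa)\subseteq\theta^{<\omega}$, and let $v(t)=\omega+1+\vartheta(t)<\theta$. The two conditions on $\vartheta$ become
$$\|t\|\le v(t),\qquad\qquad t<t'\ \text{ and }\ \|t\|\le v(t')\ \Longrightarrow\ v(t)<v(t').$$

Let $s$ be least in $T(\kappa)$ such that $s$ is sound at $v(s)$. It exists because the empty sequence has this property. Let $\ell$ be its length. By Lemma 5(a), $s*\iota\in T(\kappa)$ for all $\iota<\theta$. Put $\tau=v(s*\omega)$. The two conditions give
$$\|s\|\le v(s*k)<\tau<v(s)\qquad\text{for all }k<\omega .$$
So $s$ is sound at $\tau$. No $s*k$ is sound at $\tau$, since it would then be sound at $v(s*k)$, contrary to minimality. By Lemma 5(b), $\rho(\ell)\le\tau$.

Thus $s'=s*\rho(\ell)$ satisfies $\|s'\|\le v(s)$ and is sound at $v(s)$. Since $s'<s$, we get $v(s')<v(s)$. So $s'$ is sound at $v(s')$, which contradicts minimality. ∎
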